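\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{exam}{Example}[section]
\newtheorem{prob}{Problem}[section]
\newtheorem{obser}{Observation}[section]
\newenvironment{proof}{\noindent {\bf Proof. }}{\hfill $\Box$ \par\medskip}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\md}{m_{\rm dry}}
\newcommand{\Land}{\mathcal{L}_T}

\begin{document}

\title{Is fuel-optimal powered descent a convex problem?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the minimum-fuel landing of a rocket of variable mass, under lower and upper thrust bounds, a pointing constraint, and a glide-slope constraint. The method known as lossless convexification leaves one nonconvex constraint, the upper thrust bound, which is then linearized. We introduce a convex relaxation that needs no linearization. For a fixed flight time, we prove that it is exact for all data if the half-angle of the pointing cone is at least $\pi/2$, and in particular if there is no pointing constraint. This threshold is sharp. Nothing is assumed about the contacts with the glide-slope cone. For narrower pointing cones, the relaxation is exact after minimization over the flight time, provided that the vehicle can hover. Finally, we show that the optimal fuel need not be a unimodal function of the flight time, contrary to the assumption behind the usual line search.
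\end{abstract}

\section{Introduction}

Consider a rocket that has to come to rest at an assigned site on a planet, burning as little propellant as possible. The engine can be throttled only between two levels, the thrust must not tilt too far from the vertical, and the vehicle must stay in a cone with vertex at the site. This is the powered descent problem. It has to be solved on board, during the flight, so it is important to know whether it can be stated as a convex problem.

The standard approach is the lossless convexification of A\c{c}{\i}kme\c{s}e and Ploen~\cite{AP}. It handles the nonconvex lower thrust bound by a slack variable, but two later steps carry no guarantee of optimality. First, the change of variables that makes the dynamics linear makes the \emph{upper} thrust bound nonconvex, and this bound is replaced by a conservative linearization. Second, the flight time is found by a line search, which presumes that the optimal fuel is a unimodal function of it.

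In this paper we settle both points: the linearization can be avoided, and unimodality is false in general. The relaxation that we use comes from an idea of Consolini and Locatelli~\cite{CL}, developed for speed planning under jerk constraints. If a nonconvex constraint says that a convex function must not exceed a term of the convex objective, they drop the constraint and minimize the larger of the two functions. The upper thrust bound does not have this form, but its time averages up to touchdown do. We prove that these averages, together with a few convex bounds, are enough.

\section{Problem description}

For $x\in\Real^3$, write $x=(\bar x,x_3)$, where $\bar x\in\Real^2$ is the horizontal part. Let $e_1,e_2,e_3$ be the standard basis. Gravity is $-ge_3$, with $g>0$. Given a glide-slope angle $\gamma\in[0,\pi/2)$ and a pointing angle $\theta\in[0,\pi]$, set
\[
h(x)=x_3-\tan\gamma\,\|\bar x\|,\qquad X=\{x: h(x)\ge0\},
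\]
\[
S=\{d:\|d\|=1,\ d_3\ge\cos\theta\},\qquad K=\{d:\|d\|\le1,\ d_3\ge\cos\theta\}.
\]
Thus $S$ is the set of allowed thrust directions and $K$ is its convex hull. For $\theta=\pi$ there is no pointing constraint. Note that $0\in K$ if and only if $\theta\ge\pi/2$.

Fix an initial state $(r_0,v_0)$. A \emph{landing} of duration $T>0$ is a curve $r\in W^{2,\infty}([0,T],\Real^3)$ such that
\[
r(0)=r_0,\quad \dot r(0)=v_0,\quad r(T)=\dot r(T)=0,\quad r(t)\in X\ \text{ for all } t.
\]
Landings form a convex set $\Land$. We always denote by $u=\ddot r+ge_3$ the thrust acceleration. Pointwise conditions on measurable functions are meant almost everywhere. The unit of mass is the initial mass.

\begin{prob}[Minimum-fuel powered descent: physical version]\label{prob:phys}
\[
\begin{array}{ll}
\min & 1/m(T)\\[3pt]
& r\in\Land,\qquad mu=F,\\[3pt]
& \dot m=-\alpha\|F\|,\qquad m(0)=1,\qquad m(T)\ge\md,\\[3pt]
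& \rho_1\le\|F\|\le\rho_2,\qquad F_3\ge\|F\|\cos\theta.
\end{array}
\]
\end{prob}
Here:
\begin{itemize}
\item $F$ is the thrust, and $0\le\rho_1<\rho_2$ are its bounds;
\item $m$ is the mass, and $\md\in(0,1)$ is the dry mass;
\item $\alpha>0$ is the inverse of the exhaust velocity.
\end{itemize}
Minimizing the mass ratio $1/m(T)$ is the same as minimizing fuel. We write $c_i=\alpha\rho_i$ for the extreme mass flow rates.

A \emph{profile} is a nonnegative function $\sigma\in L^\infty(0,T)$. To a profile we associate
\[
s(t)=\alpha\int_0^t\sigma(\tau)\,d\tau .
\]
As in~\cite{AP}, take $\sigma=\|F\|/m$. Then $m=e^{-s}$, and we obtain an equivalent problem.

\begin{prob}[Minimum-fuel powered descent: logarithmic version]\label{prob:log}
\begin{equation}\label{eq:orig}
\begin{array}{ll}
\min_{r,\sigma} & e^{s(T)}\\[3pt]
& r\in\Land,\qquad u(t)\in\sigma(t)S,\\[3pt]
& \rho_1e^{s(t)}\le\sigma(t)\le\rho_2e^{s(t)},\\[3pt]
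& e^{s(T)}\le1/\md .
\end{array}
\end{equation}
\end{prob}
We denote its optimal value by $V(T)$, with $V(T)=+\infty$ if it is infeasible. Even after $S$ is replaced by $K$, the constraint $\sigma\le\rho_2e^{s}$ remains nonconvex.

\subsection{Main results}

We add a scalar variable $R$, which stands for the mass ratio, and consider the following problem:
\begin{subequations}\label{eq:relax}
\begin{align}
\min_{r,\sigma,R}\quad & R\nonumber\\
& r\in\Land,\qquad u(t)\in\sigma(t)K,\label{eq:a}\\
& \rho_1e^{s(t)}\le\sigma(t)\le\rho_2R,\label{eq:b}\\
& (1-c_2t)_+\,e^{s(t)}\le1,\label{eq:c}\\
& e^{s(T)-s(t)}\le1+c_2(T-t)R,\label{eq:d}\\
& e^{s(T)}\le R\le 1/\max\{\md,\,1-c_2T\},\label{eq:e}
\end{align}
\end{subequations}
where $t$ ranges over $[0,T]$ and $x_+=\max\{x,0\}$. Since $s$ is linear in $\sigma$, this problem is convex. It involves only linear, second-order cone and exponential cone constraints. We denote its optimal value by $W(T)$. We prove the following.
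\begin{itemize}
\item If $\theta\ge\pi/2$, then $V(T)=W(T)$ for all data. An optimal solution of~(\ref{eq:orig}) is recovered from one of~(\ref{eq:relax}) through a scalar equation and a second convex problem. Moreover, $V(T)$ is a convex function of the initial state (Corollary~\ref{cor:exact}).
\item For any $\theta$, we have $V(T)=W(T)$ whenever an optimal solution of~(\ref{eq:relax}) satisfies $R=e^{s(T)}$ (Corollary~\ref{cor:exact}). Without this condition, equality can fail for every $\theta<\pi/2$ (Example~\ref{ex:narrow}).
\item For any $\theta$, if the vehicle can hover, then $\inf_TV(T)=\inf_TW(T)$. A grid of flight times then gives a landing with a global optimality guarantee (Proposition~\ref{prop:hover} and Corollary~\ref{cor:grid}).
\item The function $V$ need not be unimodal, even without a pointing constraint and with a thrust-to-weight ratio of $2.6$ (Proposition~\ref{prop:unimodal}).
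\end{itemize}
No constraint qualification is needed. The trajectory may slide along the glide-slope cone or pass through its vertex.

\subsection{Comparison with existing literature}

The variables $\sigma$ and $s$, the passage from $S$ to $K$, and bound~(\ref{eq:c}) are due to~\cite{AP}; pointing constraints are treated in~\cite{ACB}. These works replace the upper thrust bound by
\begin{equation}\label{eq:taylor}
\sigma\le\rho_2e^{s_{\rm ref}}(1+s-s_{\rm ref}),\qquad s_{\rm ref}(t)=-\log(1-c_2t).
\end{equation}
Once the engine has been throttled down, we have $s\ne s_{\rm ref}$, and~(\ref{eq:taylor}) forbids a return to full thrust. This can make a feasible instance infeasible (see Section~\ref{sec:narrow}). Recent works still approximate the bound. In~\cite{Kamath} it is replaced by a conservative constant, in order to compute controllable sets. In~\cite{Wang} it is linearized repeatedly, within a sequential convex programming scheme. To our knowledge, no exact convex formulation was known.

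Much of the literature concerns the other relaxation, from $S$ to $K$; see the survey~\cite{Malyuta}, and~\cite{LSA} for discrete time. Those exactness results typically require that state constraints be active only at isolated times, or that they satisfy structural conditions, as in~\cite{HA}. They show that the relaxed solution is itself feasible. We ask only for equal optimal values and for a way to recover a solution, and this lets us drop such hypotheses.

A second line of work uses Pontryagin's principle to show that the optimal thrust is maximal, then minimal, then maximal again~\cite{Lawden,Lu}. The closest result is that of Leparoux, H\'eriss\'e and Jean~\cite{LHJ}. They prove this structure, with a possibly singular middle arc, under glide-slope and pointing constraints with $\theta<\pi/2$. Lemma~\ref{lem:convex} below is a version of their monotonicity result for the adjoint vector, and it rests on their remark that the thrust points into the cone at a contact. Their conditions are necessary ones. They leave a nonconvex search over switching times and do not certify a global optimum.

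For the flight time, a golden section search is used in~\cite{BAS,Malyuta}, on the empirically supported assumption that the cost is unimodal. We are not aware of an earlier proof or counterexample.

From~\cite{CL} we take the relaxation scheme of Section~\ref{sec:idea}. The perturbations in the proof of Proposition~\ref{prop:lower} are continuous analogues of the one-point perturbations used there. Proposition~\ref{prop:upper} uses the single-crossing argument of Karlin and Novikoff~\cite{KN}.

\section{Deriving the relaxation from the objective function}\label{sec:idea}

The scheme of~\cite{CL} applies to problems of the form
\[
\min\{f(x):\ x\in\mathcal C,\ G_t(x)\le f(x)\ \text{ for all } t\},
\]
where $\mathcal C$, $f$ and all $G_t$ are convex. The constraints $G_t\le f$ are nonconvex. However, the Lagrangian $f+\int(G_t-f)\,d\lambda(t)$ is convex as long as the multiplier $\lambda\ge0$ has total mass at most one. Maximizing over these multipliers gives the convex relaxation
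\begin{equation}\label{eq:max}
\min_{x\in\mathcal C}\ \max\Big\{f(x),\ \sup_tG_t(x)\Big\}.
\end{equation}

In our case $f=e^{s(T)}$, and the upper thrust bound can be written as
\[
\rho_2^{-1}\sigma(t)\,e^{s(T)-s(t)}\le f .
\]
The objective now appears on the right, but the left-hand side is not convex. It is, however, a time derivative. Its average over $[t,T]$ is
\[
G_t=\frac{e^{s(T)-s(t)}-1}{c_2(T-t)},\qquad 0\le t<T,
\]
which is convex. We also set $G_T=\|\sigma\|_\infty/\rho_2$, which serves to keep the profiles bounded. Problem~(\ref{eq:relax}) is the epigraph form of~(\ref{eq:max}) for these functions, with the a priori bounds~(\ref{eq:c}) and~(\ref{eq:e}) on the burnt mass.

\section{An exactness condition}

\begin{lem}\label{lem:relax}
If $(r,\sigma)$ is feasible for~(\ref{eq:orig}), then $(r,\sigma,e^{s(T)})$ is feasible for~(\ref{eq:relax}). Hence $W(T)\le V(T)$. If $W(T)$ is finite, it is attained.
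\end{lem}
\begin{proof}
The mass $m=e^{-s}$ satisfies $-c_2\le\dot m\le0$. Therefore
\[
1-c_2t\le m(t)\le m(T)+c_2(T-t),\qquad \sigma\le\rho_2/m(T),
\]
which gives~(\ref{eq:b})--(\ref{eq:e}) with $R=1/m(T)$. In the variables $(u,\sigma,R)$, the feasible set of~(\ref{eq:relax}) is bounded, closed and convex in $L^2\times L^2\times\Real$. So it is weakly compact.
\end{proof}

The feasible set of~(\ref{eq:relax}) is much larger than that of~(\ref{eq:orig}). The thrust may exceed $\rho_2$, we may have $\|u\|<\sigma$, and we may have $R>e^{s(T)}$, in which case the vehicle brakes as if it were lighter than it is. The next result says that nothing is gained in these ways.

\begin{prop}\label{prop:main}
Let $(r,\sigma,R)$ be feasible for~(\ref{eq:relax}). Assume that $\theta\ge\pi/2$ or that $R=e^{s(T)}$. Then~(\ref{eq:orig}) has a feasible solution with the same $T$ and with objective value $R$.
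\end{prop}

The proof takes up Sections~\ref{sec:bounds} and~\ref{sec:dual}. We first draw the consequences.

\begin{cor}\label{cor:exact}
If $\theta\ge\pi/2$, then $V(T)=W(T)$. In this case $V(T)$ is a convex function of $(r_0,v_0)$, and the initial states for which~(\ref{eq:orig}) is feasible form a convex set. If $\theta<\pi/2$, then $V(T)=W(T)$ provided that some optimal solution of~(\ref{eq:relax}) satisfies $R=e^{s(T)}$.
\end{cor}
\begin{proof}
The equalities follow from Lemma~\ref{lem:relax} and Proposition~\ref{prop:main}. The constraints of~(\ref{eq:relax}) are jointly convex in the variables and in $(r_0,v_0)$, so $W(T)$ is convex in $(r_0,v_0)$.
\end{proof}

\subsection{Solution algorithm}

The proof gives the following procedure.
\begin{enumerate}
\item Solve~(\ref{eq:relax}). If it is infeasible, so is~(\ref{eq:orig}).
\item Solve the monotone scalar equation~(\ref{eq:kappa}), and form the profile $\hat\sigma$ of Proposition~\ref{prop:upper}.
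\item Solve the convex problem
\begin{equation}\label{eq:recover}
\max\Big\{\int_0^T\big(r_3-\|\bar r\|^2\big)\,dt:\ r\in\Land,\ u(t)\in\hat\sigma(t)K\Big\}.
\end{equation}
\end{enumerate}
Under the assumption of Proposition~\ref{prop:main}, the result is optimal for~(\ref{eq:orig}), with one exception. If $0<\theta<\pi$, we may have $\|u\|<\hat\sigma$ while the vehicle is exactly above the site. The thrust is then tilted alternately to the two sides, as in the proof of Proposition~\ref{prop:lower}.

\section{Results on the upper and lower thrust bounds}\label{sec:bounds}

A profile $\sigma$ \emph{supports a landing} if some $r\in\Land$ satisfies $u\in\sigma K$. A profile $\hat\sigma$ is a \emph{three-arc profile} if there are $0\le t_1\le t_2\le T$ such that its mass $\hat m=e^{-\hat s}$ has slope $-c_2$ on $[0,t_1]$, slope $-c_1$ on $[t_1,t_2]$, and slope $-c_2$ on $[t_2,T]$. Such a profile satisfies $\rho_1e^{\hat s}\le\hat\sigma\le\rho_2e^{\hat s}$.

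We begin with the upper bound. Every relaxed profile is dominated, against convex test functions, by one that respects it.

\begin{prop}\label{prop:upper}
Let $(\sigma,R)$ satisfy~(\ref{eq:b})--(\ref{eq:e}). There is a three-arc profile $\hat\sigma$, with $e^{\hat s(T)}=R$, such that
\[
\int_0^T\varphi\,\hat\sigma\,dt\ge\int_0^T\varphi\,\sigma\,dt
\]
for every nonnegative convex Lipschitz function $\varphi$. If $R=e^{s(T)}$, this holds for every convex Lipschitz $\varphi$.
\end{prop}
\begin{proof}
Set $m=e^{-s}$, $\lambda=Rm(T)\ge1$, and
\[
\ell(t)=1-c_2t,\qquad U(t)=1/R+c_2(T-t).
\]
Constraints~(\ref{eq:c}) and~(\ref{eq:d}) say that $\ell\le m\le\lambda U$. By~(\ref{eq:e}), $\ell\le U$. By~(\ref{eq:b}), the function $m(t)+c_1t$ is nonincreasing.

For $\kappa\in[m(T)+c_1T,\,1]$, let
\[
m_\kappa(t)=\max\big\{\ell(t),\ \min\{\kappa-c_1t,\ \lambda U(t)\}\big\}.
\]
This is the projection of $\kappa-c_1t$ on the interval $[\ell(t),\lambda U(t)]$. We have $m_\kappa(0)=1$ and $m_\kappa(T)=m(T)$. The lines $\ell$ and $\lambda U$ are steeper than $\kappa-c_1t$, and meet it at times $t_1$ and $t_2$, respectively, with $0\le t_1\le t_2\le T$. Thus $m_\kappa$ equals $\ell$, $\kappa-c_1t$ and $\lambda U$ on $[0,t_1]$, $[t_1,t_2]$ and $[t_2,T]$. In particular, it is positive and nonincreasing.

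The projection is monotone and fixes $m(t)$. Hence
\begin{equation}\label{eq:cross}
\begin{array}{l}
m(t)+c_1t\ge\kappa\ \Rightarrow\ m(t)\ge m_\kappa(t),\\[3pt]
m(t)+c_1t\le\kappa\ \Rightarrow\ m(t)\le m_\kappa(t).
\end{array}
\end{equation}
So $m_\kappa\le m$ for the smallest value of $\kappa$, and $m_\kappa\ge m$ for the largest. By continuity, we can choose $\kappa$ such that
\begin{equation}\label{eq:kappa}
\int_0^T\log m_\kappa\,dt=\int_0^T\log m\,dt .
\end{equation}
Let $\tilde\sigma=-\dot m_\kappa/(\alpha m_\kappa)$ and $\Delta=\log m-\log m_\kappa$. Then $\dot\Delta=\alpha(\tilde\sigma-\sigma)$, $\Delta(0)=\Delta(T)=0$, and $\Delta$ has zero integral. By~(\ref{eq:cross}), there is $\tau$ such that $\Delta\ge0$ on $[0,\tau]$ and $\Delta\le0$ on $[\tau,T]$. Given a convex Lipschitz $\varphi$, choose a number $z$ such that $\dot\varphi\le z$ before $\tau$ and $\dot\varphi\ge z$ after $\tau$. Then
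\begin{equation}\label{eq:order}
\alpha\int_0^T\varphi(\tilde\sigma-\sigma)\,dt=-\int_0^T\dot\varphi\,\Delta\,dt=\int_0^T(z-\dot\varphi)\Delta\,dt\ge0 .
\end{equation}
If $\lambda=1$, we take $\hat\sigma=\tilde\sigma$.

If $\lambda>1$, the last arc of $m_\kappa$ is too steep. Set $\hat\kappa=U(t_2)+c_1t_2$, so that $1/R+c_1T\le\hat\kappa\le\kappa$, and let
\[
\hat m(t)=\max\big\{\ell(t),\ \min\{\hat\kappa-c_1t,\ U(t)\}\big\}.
\]
Since $\ell\le U$, this is the mass of a three-arc profile $\hat\sigma$ with $\hat m(T)=1/R$. Its first switching time is at least $t_1$, and its second one is $t_2$. On $[t_2,T]$ we have $\hat m=m_\kappa/\lambda$, so $\hat\sigma=\tilde\sigma$. On $[0,t_2]$ we have $\hat m\le m_\kappa$, and $\hat m$ decreases at least as fast as $m_\kappa$, so $\hat\sigma\ge\tilde\sigma$. For $\varphi\ge0$, the claim now follows from~(\ref{eq:order}).
\end{proof}

Next we deal with the lower bound, that is, with the difference between $K$ and $S$. We need nonnegative perturbations whose second derivative lives on a prescribed set.

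\begin{obser}\label{obs:bump}
Let $E\subset[0,T]$ have positive measure. There is a nonzero function $\beta\in W^{2,\infty}(\Real)$, with $\beta\ge0$, such that $\ddot\beta=0$ outside $E$ and $\beta=0$ outside $[\inf E,\sup E]$.
\end{obser}
\begin{proof}
Cut $E$ into three consecutive parts of positive measure. Let $\pi_i$ be the uniform probability densities on them, with means $\tau_1<\tau_2<\tau_3$. Write $\tau_2=w\tau_1+(1-w)\tau_3$. Let $\beta$ vanish to the left of $E$ and satisfy $\ddot\beta=w\pi_1-\pi_2+(1-w)\pi_3$. The moments of $\ddot\beta$ of order zero and one vanish, so $\beta=0$ to the right of $E$. The function $\beta$ is convex, then concave, then convex. It is nonnegative on the two outer pieces by convexity, and then on the middle one by concavity.
\end{proof}

\begin{prop}\label{prop:lower}
If a three-arc profile $\hat\sigma$ supports a landing, then there is a landing with $u\in\hat\sigma S$.
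\end{prop}
\begin{proof}
The feasible set of~(\ref{eq:recover}) is nonempty and compact in $C^1$. Let $r$ be a maximizer, and let $B=\{t:\|u(t)\|<\hat\sigma(t)\}$. Outside $B$ we already have $u\in\hat\sigma S$.

First, $u_3=\hat\sigma\cos\theta$ on $B$. Otherwise, there are $\eta>0$ and a set $E$ of positive measure on which the ball of center $u(t)$ and radius $\eta$ lies in $\hat\sigma(t)K$. Take $\beta$ from Observation~\ref{obs:bump}. For small $\delta>0$, the curve $r+\delta\beta e_3$ is feasible for~(\ref{eq:recover}) and has a larger objective value, which is impossible. It follows that $\|\bar u\|<\hat\sigma\sin\theta$ on $B$.

Second, $\bar r=0$ on $B$. Otherwise, we can find $\eta>0$, an interval $I$, a horizontal unit vector $w$, and a set $E\subset B\cap I$ of positive measure, such that $w\cdot r\ge\eta$ on $I$ and $\|\bar u\|\le\hat\sigma\sin\theta-\eta$ on $E$. For small $\delta>0$, the curve $r-\delta\beta w$ satisfies the thrust constraint. It has the same altitude as $r$, and its squared distance from the vertical axis is
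\[
\|\bar r\|^2-\delta\beta\,(2w\cdot r-\delta\beta).
\]
So it stays in $X$ and has a larger objective value, which is again impossible.

The derivative of a Lipschitz function vanishes almost everywhere on its zero set. Applying this twice, we get $\bar u=0$ on $B$. In the same way, $u=ge_3$ on $\{r=0\}$, so $\hat\sigma\cos\theta=g$ on $B\cap\{r=0\}$. On each of its three arcs, $\hat\sigma$ is either zero or strictly increasing, so $B\cap\{r=0\}$ is a null set. Hence, up to a null set, $B$ is contained in the open set $O=\{t\in(0,T):h(r(t))>0\}$.

Write $O$ as a countable union of compact intervals $I_j$ with disjoint interiors, so short that
\[
\tan\gamma\,\|\hat\sigma\|_\infty|I_j|^2\le\min_{I_j}h(r).
\]
By Lyapunov's convexity theorem, the range of a finite nonatomic measure with values in $\Real^2$ is convex. Thus there is a measurable $\zeta$, equal to $\pm1$ on $B$ and to $0$ elsewhere, such that
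\[
\int_{I_j}\zeta\hat\sigma\,dt=\int_{I_j}t\,\zeta\hat\sigma\,dt=0\qquad\text{for all } j.
\]
The control $u+\zeta\hat\sigma\sin\theta\,e_1$ belongs to $\hat\sigma S$. It displaces the trajectory by $y(t)e_1$, where $y$ and $\dot y$ vanish outside the interiors of the $I_j$, and $|y|\le\|\hat\sigma\|_\infty|I_j|^2$ on $I_j$. Since $h(r+ye_1)\ge h(r)-\tan\gamma\,|y|\ge0$, the new curve is a landing.
\end{proof}

\section{A dual Lagrangian argument}\label{sec:dual}

It remains to show that the profile of Proposition~\ref{prop:upper} supports a landing. To this end, we study the dual certificate of infeasibility. Throughout this section, $\hat\sigma$ is a profile that does \emph{not} support a landing.

Let $\mathcal U=\{u\in L^2: u(t)\in\hat\sigma(t)K\}$. For any control $u$, let $r_u$ be the solution of $\ddot r=u-ge_3$ with initial state $(r_0,v_0)$. We measure its infeasibility by
\[
\mathcal E(u)=\max\Big\{\|(r_u(T),\dot r_u(T))\|,\ \max_t\big(-h(r_u(t))\big)\Big\}.
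\]
Note that $h(x)=\min_{n\in\mathcal N}n\cdot x$, where $\mathcal N=\{n:\|\bar n\|\le\tan\gamma,\ n_3=1\}$. Let $\mathcal Y$ be the set of triples $y=(y_1,y_2,\mu)$, where $y_1,y_2\in\Real^3$ and $\mu$ is a nonnegative measure on $[0,T]\times\mathcal N$, such that $\|(y_1,y_2)\|+\|\mu\|\le1$. Define the Lagrangian
\[
L(u,y)=-y_1\cdot r_u(T)-y_2\cdot\dot r_u(T)-\int n\cdot r_u(t)\,d\mu(t,n).
\]
Then $\mathcal E(u)=\max_{y\in\mathcal Y}L(u,y)$.

The sets $\mathcal U$ and $\mathcal Y$ are convex, and compact in the weak and weak-$*$ topologies. The function $L$ is affine and continuous in each argument separately. By the minimax theorem~\cite{Fan}, it has a saddle point $(u^\star,y^\star)$, with value $\varepsilon=\min_{\mathcal U}\mathcal E$. Since $\hat\sigma$ does not support a landing, $\varepsilon>0$. Write $r^\star=r_{u^\star}$ and $y^\star=(y_1,y_2,\mu)$.

We have $n\cdot r^\star(t)\ge-\varepsilon$ for all $(t,n)$. Therefore
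\[
\varepsilon=L(u^\star,y^\star)\le\varepsilon\|(y_1,y_2)\|-\int n\cdot r^\star\,d\mu\le\varepsilon\big(\|(y_1,y_2)\|+\|\mu\|\big)\le\varepsilon,
\]
and $\mu$ is concentrated on the compact set
\[
Z=\{(t,n)\in[0,T]\times\mathcal N: n\cdot r^\star(t)=-\varepsilon\}.
\]
By Fubini's theorem, $L(u,y^\star)=C-\int_0^Tp\cdot u\,dt$ for every control $u$, where $C$ is a constant and
\begin{equation}\label{eq:p}
p(\tau)=y_2+(T-\tau)y_1+\int(t-\tau)_+\,n\,d\mu(t,n).
\end{equation}
Set $\varphi(t)=\max_{d\in K}p(t)\cdot d$. Both $p$ and $\varphi$ are Lipschitz, say with constant $\Lambda$. Since $u^\star$ minimizes $L(\cdot,y^\star)$ over $\mathcal U$,
\begin{equation}\label{eq:maxcond}
p(t)\cdot u^\star(t)=\varphi(t)\hat\sigma(t).
\end{equation}

\begin{lem}\label{lem:convex}
The function $\varphi$ is convex.
\end{lem}
\begin{proof}
Fix $t_0\in(0,T)$. We claim that there is $d\in K$ such that
\begin{equation}\label{eq:claim}
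p(t_0)\cdot d=\varphi(t_0),\qquad n\cdot d>0\ \text{ whenever } (t_0,n)\in Z .
\end{equation}
If there is no such $n$, this is obvious. Otherwise, let $u_\delta$ and $\sigma_\delta$ be the averages of $u^\star$ and $\hat\sigma$ against the probability density $\delta^{-2}(\delta-|t-t_0|)_+$, for small $\delta>0$. Then $u_\delta\in\sigma_\delta K$, and
\[
u_\delta-ge_3=\frac{r^\star(t_0-\delta)-2r^\star(t_0)+r^\star(t_0+\delta)}{\delta^2}.
\]
If $(t_0,n)\in Z$, the function $n\cdot r^\star$ has a minimum at $t_0$, so $n\cdot u_\delta\ge g$. In particular $\sigma_\delta>0$, and $d_\delta=u_\delta/\sigma_\delta\in K$ satisfies $n\cdot d_\delta\ge g/\|\hat\sigma\|_\infty$. Averaging~(\ref{eq:maxcond}), and using $\|u^\star\|\le\hat\sigma$, we also get
\[
|p(t_0)\cdot d_\delta-\varphi(t_0)|\le2\Lambda\delta .
\]
So any limit point of $d_\delta$, as $\delta\to0$, satisfies~(\ref{eq:claim}).

Since $Z$ is compact, there is an open interval $I\ni t_0$ such that $n\cdot d>0$ for all $(t,n)\in Z$ with $t\in I$. By~(\ref{eq:p}), the function $p\cdot d$ is convex on $I$: the terms with $t\in I$ are convex, and the others are affine on $I$. It lies below $\varphi$ and touches it at $t_0$. Thus $\varphi$ has a local supporting line at every interior point.

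Assume, by contradiction, that $\varphi$ exceeds one of its chords. Let $t_0$ be the last point between the ends of the chord at which the excess is largest. The excess has both a local maximum and a local supporting line at $t_0$. So it is constant near $t_0$, against the choice of $t_0$.
\end{proof}

\begin{prop}\label{prop:dual}
If a profile $\hat\sigma$ does not support a landing, then there is a convex Lipschitz function $\varphi$ such that
\[
\int_0^T\varphi\,\sigma\,dt>\int_0^T\varphi\,\hat\sigma\,dt
\]
for every profile $\sigma$ that supports one. If $\theta\ge\pi/2$, then $\varphi\ge0$.
\end{prop}
\begin{proof}
Let $u\in\sigma K$ be the control of a landing. Then $L(u,y^\star)\le\mathcal E(u)=0$. By~(\ref{eq:maxcond}),
\[
\int_0^T\varphi\,\sigma\,dt\ge\int_0^Tp\cdot u\,dt\ge C=\varepsilon+\int_0^T\varphi\,\hat\sigma\,dt .
\]
If $\theta\ge\pi/2$, then $0\in K$, so $\varphi\ge0$.
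\end{proof}

\subsection{Proof of the exactness condition}

Let $(r,\sigma,R)$ be as in Proposition~\ref{prop:main}, so that $\sigma$ supports a landing. Let $\hat\sigma$ be the three-arc profile given by Proposition~\ref{prop:upper}. If $\hat\sigma$ did not support a landing, the function $\varphi$ of Proposition~\ref{prop:dual} would contradict Proposition~\ref{prop:upper}. Hence it supports one, and Proposition~\ref{prop:lower} gives a landing $\hat r$ whose control lies in $\hat\sigma S$. The pair $(\hat r,\hat\sigma)$ is feasible for~(\ref{eq:orig}), with objective value $e^{\hat s(T)}=R\le1/\md$. This proves Proposition~\ref{prop:main}.

\section{Free flight time}

Let $V^\star=\inf_{T>0}V(T)$. For $\theta\ge\pi/2$, Corollary~\ref{cor:exact} already gives $V^\star=\inf_TW(T)$. To cover all pointing angles, we assume that the vehicle can hover at any admissible mass:
\begin{equation}\label{eq:hover}
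\rho_1\le g\,\md,\qquad g\le\rho_2 .
\end{equation}

\begin{prop}\label{prop:hover}
Assume~(\ref{eq:hover}), and let $\theta\in[0,\pi]$. If $(r,\sigma,R)$ is feasible for~(\ref{eq:relax}) with flight time $T$, then~(\ref{eq:orig}) has a feasible solution with objective value $R$ and flight time
\[
T'=T+\frac{\log R-s(T)}{\alpha g}.
\]
In particular, $V^\star=\inf_TW(T)$.
\end{prop}
\begin{proof}
Extend $r$ by $0$ and $\sigma$ by $g$ on $[T,T']$. Then $e^{s(T')}=R$. By Proposition~\ref{prop:main}, it suffices to check that the extension is feasible for~(\ref{eq:relax}) with flight time $T'$.

Constraints~(\ref{eq:a}) and~(\ref{eq:e}) are clear, and~(\ref{eq:b}) follows from~(\ref{eq:hover}). On $[T,T']$ the mass $m=e^{-s}$ satisfies $\dot m=-\alpha gm\ge-c_2$. This gives~(\ref{eq:c}) and~(\ref{eq:d}) for $t\ge T$. Now let $t\le T$, and set $z=\log R-s(T)$, so that $0\le z\le c_2(T'-T)$. Then
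\[
e^{s(T')-s(t)}=e^{s(T)-s(t)}+R(1-e^{-z})e^{-s(t)}\le1+c_2(T-t)R+Rz\le1+c_2(T'-t)R,
\]
which is~(\ref{eq:d}).
\end{proof}

Every landing satisfies $gT-e_3\cdot v_0=\int_0^Tu_3\,dt$. So $W(T)$ can be finite only if
\[
T\le T_{\max}=\frac1g\Big(e_3\cdot v_0+\frac1\alpha\log\frac1{\md}\Big).
\]

\begin{cor}\label{cor:grid}
Assume~(\ref{eq:hover}), and let $\delta>0$ satisfy $e^{\alpha g\delta}V^\star<1/\md$. Solving~(\ref{eq:relax}) at the multiples of $\delta$ in $(0,T_{\max}]$ yields a feasible solution of Problem~\ref{prob:phys}, for some flight time, with mass ratio at most $e^{\alpha g\delta}V^\star$.
\end{cor}
\begin{proof}
Take a feasible solution with mass ratio close to $V^\star$, and let it hover at the site until the next multiple of $\delta$. This preserves feasibility and multiplies the mass ratio by at most $e^{\alpha g\delta}$. Hence the minimum of $W$ over the grid is at most $e^{\alpha g\delta}V^\star$. Now apply Proposition~\ref{prop:hover}.
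\end{proof}

\section{Counterexamples to stronger statements}

\subsection{Narrow pointing cones with fixed flight time}\label{sec:narrow}

The threshold $\pi/2$ in Corollary~\ref{cor:exact} cannot be lowered. Below it, the vehicle cannot burn fuel without being pushed upward.

\begin{exam}\label{ex:narrow}
Let $\theta<\pi/2$, $g=1$, $\alpha=1/8$, $\rho_1=0$, $\rho_2=2$, $\md=1/2$ and $T=2$. Set $\sigma_0=0$ on $[0,1)$ and $\sigma_0(t)=8/(4-t)$ on $[1,2]$. Define $(r_0,v_0)$ by integrating the control $\sigma_0e_3$ backward from rest at the origin. The resulting curve descends vertically, so it is a landing. On $[1,2]$ we have $e^{s_0(t)}=3/(4-t)$. Hence~(\ref{eq:relax}) is satisfied with $R=2$, and~(\ref{eq:d}) is an equality on $[1,2]$.

Suppose that $(r,\sigma)$ is feasible for~(\ref{eq:orig}). Integrating by parts, we see that $\int_0^2(t-1)u_3\,dt$ is the same for all landings. Since $\sigma\cos\theta\le u_3\le\sigma$, this gives
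\begin{equation}\label{eq:example}
\int_1^2\big(s_0(2)-s_0(t)\big)\,dt\le\int_1^2\big(s(2)-s(t)\big)\,dt-\alpha\cos\theta\int_0^1(1-t)\sigma\,dt .
\end{equation}
By Lemma~\ref{lem:relax} and~(\ref{eq:d}), we have $s(2)-s(t)\le s_0(2)-s_0(t)$ on $[1,2]$. Therefore $\sigma=\sigma_0$. But then the thrust on $[1,2]$ is $\sigma_0e^{-s_0}=8/3>\rho_2$. So $W(2)\le2$, while $V(2)=+\infty$.
\end{exam}

A variant shows what is lost by the linearization~(\ref{eq:taylor}). Take $\theta=\pi/2$, $\md=3/4$, and $\sigma_0(t)=8/(5-t)$ on $[1,2]$. Now $\sigma_0$ is feasible for~(\ref{eq:orig}): it is a free fall followed by full thrust. As above,~(\ref{eq:example}) forces $\sigma=\sigma_0$ on $[1,2]$, and this uses all the fuel. So $\sigma_0$ is the only feasible profile, and~(\ref{eq:taylor}) excludes it.

\subsection{Unimodality in the flight time}

The grid of Corollary~\ref{cor:grid} cannot be replaced by a search that relies on unimodality.

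\begin{prop}\label{prop:unimodal}
Let $\rho_2=1$, $g=5/13$ and $\cos\theta\le5/13$. For all sufficiently small $\gamma\ge0$ and $\rho_1\ge0$, and for all $\alpha$ and $\md$, there are an initial state and times $T_-<T_0<T_+$ such that
\[
\max\{V(T_-),V(T_+)\}<W(T_0)\le V(T_0)<+\infty .
\]
Hence neither $V$ nor $W$ is unimodal.
\end{prop}
\begin{proof}
We construct a landing with constant mass at which the optimal cost has a strict local maximum with respect to the flight time. Then we restore the variable mass. We shift time so that the flight starts at $-N$, where $N$ is large, and we denote the final time by $\tau$.

\emph{The reference landing.} Consider the orthonormal vectors $b_1=(12e_1-5e_3)/13$ and $b_2=(5e_1+12e_3)/13$. Set
\[
k=\frac{169}{170},\qquad p^\star(t)=tb_1+kb_2,\qquad d=\frac{p^\star}{\|p^\star\|},\qquad t_f=\frac{3k}4,\qquad t_s=\sqrt{1-k^2}<0.11 .
\]
Let $u^\star=0$ on $(-t_s,t_s)$, where $\|p^\star\|<1$. Let $u^\star=d$ on the rest of $[-N,t_f]$. Define $r^\star$, and with it $(r_0,v_0)$, by integrating backward from rest at the origin at time $t_f$. We have $\|p^\star(t_f)\|=169/136$ and $d(t_f)=(3b_1+4b_2)/5$. Hence $d_3(t_f)=33/65$, and
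\begin{equation}\label{eq:trans}
g\,p^\star_3(t_f)=\frac{33}{136}=\|p^\star(t_f)\|-1 .
\end{equation}
The function $d_3(t)=(12k-5t)/(13\sqrt{k^2+t^2})$ exceeds $g$ for $t\le0$. It decreases from $12/13$ to $33/65>g$ on $[0,t_f]$. So $\ddot r^\star_3>0$ during both burns. For $|t|\le t_s$,
\[
-\dot r^\star_3(t)\ge\int_0^{t_f}d_3\,dt-\frac{12}{13}t_s-g(t_f+t_s)=\frac{k(12\log2-5)-17t_s}{13}>0 .
\]
Thus $\dot r^\star_3<0$ and $r^\star_3>0$ on $[-N,t_f)$.

\emph{The dual function.} Given bounds $a=(a_1,a_2)$, set $\omega_a(x)=a_2(x-1)_+-a_1(1-x)_+$. For an affine map $p:\Real\to\Real^3$, define
\[
\Phi_a(p,\tau)=\dot p\cdot r_0-p(-N)\cdot v_0+\int_{-N}^\tau\big(g\,p_3-\omega_a(\|p\|)\big)\,dt .
\]
Let $u$ steer $(r_0,v_0)$ to rest at the origin at time $\tau$, with $\|u\|\le\sigma$ and $a_1\le\sigma\le a_2$. Integration by parts gives
\begin{equation}\label{eq:weak}
\int_{-N}^\tau\sigma\,dt-\Phi_a(p,\tau)=\int_{-N}^\tau\big(\sigma-p\cdot u+\omega_a(\|p\|)\big)\,dt\ge0 .
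\end{equation}
For $p$ near $p^\star$, let $u_p$ have direction $p$, with norm $a_2$ where $\|p\|>1$ and norm $a_1$ elsewhere. The last integrand vanishes for $u=u_p$ and $\sigma=\|u_p\|$. Near $(p^\star,t_f)$, the map $p$ has no zeros and $\|p\|=1$ has two simple roots, so $\Phi_a$ is smooth in $(p,\tau,a)$. Its derivative in an affine direction $q$ is
\[
\dot q\cdot r_0-q(-N)\cdot v_0+\int_{-N}^\tau q\cdot(ge_3-u_p)\,dt .
\]
This vanishes for all $q$ if and only if $u_p$ steers $(r_0,v_0)$ to rest at the origin at time $\tau$. Together with~(\ref{eq:trans}), this shows that $(p^\star,t_f)$ is a critical point of $\Phi_{(0,1)}$.

\emph{The Hessian.} Let $A=d(t_f)-ge_3$. Then $A\cdot p^\star(t_f)=1$ by~(\ref{eq:trans}), and $\chi=A\cdot b_1=632/845$. The second derivative of $\Phi_{(0,1)}$ at $(p^\star,t_f)$, in the direction $(q,\xi)$, is $-H_N(q,\xi)$, where
\begin{align*}
H_N(q,\xi)={}&\Big(\int_{-N}^{-t_s}+\int_{t_s}^{t_f}\Big)\frac{\|q\times p^\star\|^2}{\|p^\star\|^3}\,dt+\frac1{t_s}\sum_{t=\pm t_s}\big(d(t)\cdot q(t)\big)^2\\
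&+2\xi\,A\cdot q(t_f)+\chi\xi^2 .
\end{align*}
The sum comes from the two switching times, where the derivative of $\|p^\star\|$ is $\pm t_s$.

We claim that $H_N$ is positive definite for large $N$. Assume the contrary. Since $H_N$ is nondecreasing in $N$, compactness of the unit sphere gives $(q,\xi)\ne0$ such that $H_N(q,\xi)\le0$ for all $N$. The integral then stays bounded as $N\to\infty$, which forces the polynomial $q\times p^\star$ to be constant. Write $q=q_0+tq_1$. The coefficient of $t^2$ gives $q_1=yb_1$ for some real $y$. The coefficient of $t$ then gives $(q_0-ykb_2)\times b_1=0$. Hence $q=xb_1+yp^\star$ for some real $x$.

For this $q$, the integrand is the derivative of $x^2t/\|p^\star\|$. So the integral tends to $(8/5-2t_s)x^2$. Moreover, $d\cdot q=y\pm xt_s$ at $\pm t_s$. Therefore
\begin{align*}
\lim_{N\to\infty}H_N(q,\xi)&=\frac85x^2+\frac2{t_s}y^2+2\xi(\chi x+y)+\chi\xi^2\\
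&=\frac85\Big(x+\frac{5\chi\xi}8\Big)^2+\frac2{t_s}\Big(y+\frac{t_s\xi}2\Big)^2+\Big(\chi-\frac{5\chi^2}8-\frac{t_s}2\Big)\xi^2 .
\end{align*}
Since $0.74<\chi<0.75$ and $t_s<0.11$, the last coefficient is positive. The limit is then positive, a contradiction. From now on, $N$ is fixed so that $H_N$ is positive definite.

\emph{Nearby landings.} By the implicit function theorem, for $(\tau,a)$ near $(t_f,(0,1))$ there is a critical point $p$ of $\Phi_a(\cdot,\tau)$ near $p^\star$, depending smoothly on $(\tau,a)$. Let $J(\tau,a_1,a_2)$ be the corresponding value of $\Phi_a$. For $a_1\ge0$, it is a lower bound for $\int\sigma\,dt$ in~(\ref{eq:weak}), and it is attained by $u_p$.

In a small enough neighborhood, $u_p$ satisfies the pointing constraint, because $d_3>5/13$ on $[-N,t_f]$. Its trajectory also stays in $X$ for all $\gamma$ below a common positive threshold. Indeed, on a final interval of fixed length, $\ddot r$ is bounded and $\ddot r_3$ is bounded below by a positive constant, so $\|\bar r\|/r_3$ is bounded. Before that interval, $r$ is uniformly close to $r^\star$, whose altitude is bounded away from zero.

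Since $(p^\star,t_f)$ is a strict local maximum of $\Phi_{(0,1)}$, we can choose $\tau_-<t_f<\tau_+$ in this neighborhood such that $J(\tau_\pm,0,1)<J(t_f,0,1)$. By continuity, for some small $\eta>0$,
\begin{equation}\label{eq:gap}
J(\tau_\pm,\eta,1)<J(t_f,0,1+\eta).
\end{equation}
Set $T_\pm=N+\tau_\pm$ and $T_0=N+t_f$.

\emph{Variable mass.} Let $\rho_1\le\eta/(1+\eta)$. Assume first that $\alpha$ is so small that $e^{\alpha T_+}\le\min\{1+\eta,1/\md\}$. Then the controls $u_p$ with $a=(\eta,1)$ are feasible for~(\ref{eq:orig}), with $\sigma=\|u_p\|$. Hence
\[
\log V(T_\pm)\le\alpha J(\tau_\pm,\eta,1),\qquad W(T_0)\le V(T_0)\le1+\eta .
\]
By~(\ref{eq:b}), an optimal solution of~(\ref{eq:relax}) at $T_0$ has $\sigma\le1+\eta$. So~(\ref{eq:e}) and~(\ref{eq:weak}) give $\log W(T_0)\ge\alpha J(t_f,0,1+\eta)$, and the claim follows from~(\ref{eq:gap}).

Finally, replacing $r(t)$ by $\delta^2r(t/\delta)$ preserves accelerations and the cone $X$, and multiplies $\int\sigma\,dt$ by $\delta$. It turns an example for one value of $\alpha$ into an example for $\alpha/\delta$. So $\alpha$ can be arbitrary.
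\end{proof}

\section{Conclusions and future research}

For a fixed flight time and a pointing half-angle of at least $\pi/2$, minimum-fuel powered descent is equivalent to a convex problem, with the true thrust bounds and with arbitrary contacts with the glide-slope cone. For narrower cones the relaxation can be inexact at a given flight time, but it still gives the optimum over all flight times if the vehicle can hover. The dependence on the flight time, instead, can have an interior local maximum, so a line search may stop at a local optimum.

Our results concern the continuous-time model of a point mass in uniform gravity. We have not analyzed the discretization error or carried out numerical tests. The proof of Lemma~\ref{lem:convex} does not cover speed limits, drag or planetary rotation. With a speed limit, problem~(\ref{eq:relax}) remains a convex relaxation, and it would be interesting to know whether it remains exact. Another open question is to find conditions on the initial state under which $V$ is unimodal.

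\end{document}
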